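\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{claim}{Claim}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1\right\rceil}

\begin{document}
\title{Connectivity keeping pendant extensions of paths:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a tree of order $m$ that consists of a path and one further leaf. Ma, Liu, Zhang and Hong recently verified Mader's conjecture for such trees: from any $k$-connected graph of minimum degree at least $\lfloor\frac{3k}{2}\rfloor+m-1$ one can delete the vertices of a copy of $T$ and keep the graph $k$-connected. If the connectivity is exactly $k$, the copy can be found in any prescribed end.

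We give a short, self-contained proof of this theorem. One construction handles all these trees, with no induction on the tree and no separate treatment of $K_{1,3}$. The same lemmas also yield the triangle-free theorem of their paper.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $\delta(G)$ and $\kappa(G)$ stand for the minimum degree and the connectivity of $G$. A graph is \emph{$k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ of them. We also count $K_1$ as $1$-connected. Without this convention, $G=K_{m+1}$ with $k=1$ would be a trivial exception to Theorems~\ref{path} and~\ref{main}.

The study of connectivity keeping subgraphs starts with a theorem of Chartrand, Kaugars and Lick~\cite{CKL}: minimum degree $\fl{\frac{3k}{2}}$ guarantees that some vertex of a $k$-connected graph can be deleted without destroying $k$-connectivity. Fujita and Kawarabayashi~\cite{FK} asked for an analogue for connected subgraphs of a given order, and Mader supplied one.

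\begin{theorem}[Mader~\cite{Mader1}]\label{path}
If $G$ is $k$-connected and $\delta(G)\ge\fl{\frac{3k}{2}}+m-1$, then $G-V(P)$ is $k$-connected for some path $P$ of order $m$ in $G$.
\end{theorem}

\begin{conjecture}[Mader~\cite{Mader1}]\label{conj}
In Theorem~\ref{path}, one may prescribe any tree of order $m$ in place of the path.
\end{conjecture}

The conjecture is known for $k=1$ by Diwan and Tholiya~\cite{DT}, and for $k\le3$ by Hong and Liu~\cite{HL}. For arbitrary $k$ and arbitrary trees, the conclusion was obtained under a quadratic degree bound by Mader~\cite{Mader2}, and under the bound $3k+4m-6$ by Liu, Ying and Hong~\cite{LYH}.

For $1\le i\le m-1$, write $P_m^+(i)$ for the path $v_1\cdots v_{m-1}$ with a new leaf attached at $v_i$. Ma, Liu, Zhang and Hong reached the conjectured bound for these trees. Our purpose is to give a simpler proof of their theorem. Ends are defined in Section~\ref{prelim}.

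\begin{theorem}[Ma, Liu, Zhang and Hong~\cite{MLZH}]\label{main}
Let $k\ge1$ and $1\le i\le m-1$, and let $G$ be a $k$-connected graph with $\delta(G)\ge\fl{\frac{3k}{2}}+m-1$. Then $G$ has a subgraph $T\cong P_m^+(i)$ for which $G-V(T)$ is $k$-connected. If $\kappa(G)=k$, then every end of $G$ contains such a subgraph.
\end{theorem}

The proof in~\cite{MLZH} is an induction on the tree with three cases, and it relies on Theorem~\ref{path} and a rooted version of it. Its longest part is the base case $K_{1,3}$, where the structure of certain minimum cuts is determined in a further case analysis.

We build the tree directly. A path is slid through a decreasing sequence of ends until its second vertex has a neighbor in the current end, and the missing leg is then grown from that vertex. The very first vertex of the process stays deleted as a spare, so the last step may exceed the degree budget by one. A degree count shows that putting the spare vertex back makes up for this. That count replaces the structural analysis in~\cite{MLZH}, and using the spare vertex for every tree removes the induction.

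Several ingredients are not new. Sliding a path while minimizing an end is an idea of~\cite{MLZH}, and so is the spare vertex, which is used there for $K_{1,3}$. Growing a path one vertex at a time inside nested ends is how Huang and Ji~\cite{HJ} reproved Theorem~\ref{path}. Lemma~\ref{cross} is a standard crossing argument from the theory of critically connected graphs; see~\cite{Mader0,HJ}. We prove everything that we use.

Our lemmas also apply to triangle-free graphs, where the case of paths is due to Fujita~\cite{Fujita}. As in~\cite{MLZH}, call $P_m^+(i)$ \emph{good} if one of the numbers $i-1$ and $m-1-i$ is odd and at least $3$, and \emph{bad} otherwise.

\begin{theorem}[Ma, Liu, Zhang and Hong~\cite{MLZH}]\label{tri}
Let $k\ge1$, $m\ge4$ and $1\le i\le m-1$. Let $X$ and $Y$ be the color classes of $P_m^+(i)$, and put $\varepsilon=1$ if this tree is bad and $\varepsilon=0$ if it is good. Then both conclusions of Theorem~\ref{main} hold for every $k$-connected triangle-free graph $G$ with $\delta(G)\ge k+\max\{|X|,|Y|\}+\varepsilon$.
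\end{theorem}

The same authors later removed the term $\varepsilon$ in~\cite{MLZH2}. We do not reprove that refinement.

Section~\ref{prelim} contains four lemmas. Theorem~\ref{main} is proved in Section~\ref{secmain}, and Theorem~\ref{tri} in Section~\ref{sectri}. A reader interested only in Theorem~\ref{main} may skip every mention of triangle-free graphs.

\section{Preliminaries}\label{prelim}

Fix $k\ge1$, and let $H$ be a $k$-connected graph. For $D\subseteq V(H)$, let $N_H(D)$ be the set of vertices outside $D$ that have a neighbor in $D$, and put $\bar D=V(H)\setminus(D\cup N_H(D))$. If $D$ and $\bar D$ are nonempty, then $|N_H(D)|\ge k$, and we call $D$ a \emph{fragment} if equality holds. In that case $\bar D$ is a fragment with the same neighborhood. An \emph{end} is a fragment that is minimal under inclusion. If $H$ has no fragment, we declare $V(H)$ to be its only end. For a non-complete graph of connectivity $k$, these are the usual notions.

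We record two simple facts.
\begin{itemize}
\item[(F1)] If a fragment $D$ contains a vertex $v$ with $d_H(v)\ge\fl{\frac{3k}{2}}$, then $|D|\ge d_H(v)-k+1>\frac k2$.
\item[(F2)] If $F$ is an end of $H$, $W\subsetneq F$, and $H-W$ is $k$-connected, then $F\setminus W$ contains an end of $H-W$. Indeed, $F\setminus W$ is either the whole vertex set or a fragment of $H-W$.
\end{itemize}

\begin{lemma}\label{cross}
Let $F$ be an end and $A$ a fragment of a $k$-connected graph $H$, with $F\cap N_H(A)\ne\emptyset$. Then one of the fragments $F,\bar F,A,\bar A$ has at most $\frac k2$ vertices.
\end{lemma}

\begin{proof}
Since $H$ has a fragment, $F$ is a fragment. Put $S=N_H(F)$, $S'=N_H(A)$, and
\[
p=|A\cap S|,\qquad \bar p=|\bar A\cap S|,\qquad q=|F\cap S'|,\qquad \bar q=|\bar F\cap S'|.
\]
Then $p+\bar p=q+\bar q\le k$. By symmetry we may assume $p\le\bar p$, so $p\le\frac k2$.

For $C\in\{F,\bar F\}$ and $D\in\{A,\bar A\}$, the set $N_H(C\cap D)$ is contained in $(C\cap S')\cup(S\setminus\bar D)$, which has $k+|C\cap S'|-|\bar D\cap S|$ vertices. Hence
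\begin{equation}\label{corner}
C\cap D\ne\emptyset\quad\Longrightarrow\quad |C\cap S'|\ge|\bar D\cap S|.
\end{equation}
The inequality is strict when $C=F$, because $F\cap D$ is a proper subset of the end $F$ and so is not a fragment.

Now apply \eqref{corner}. If $q\le p$, then $F\subseteq S'$ and $|F|=q\le\frac k2$. If $\bar q<p$, then $\bar F\subseteq S'$ and $|\bar F|=\bar q<\frac k2$. Otherwise $\bar q<\bar p$ and $q\le\bar p$, so $A\subseteq S$ and $|A|=p\le\frac k2$.
\end{proof}

The next two lemmas allow us to restore a vertex and to delete one. They correspond to lemmas in~\cite{MLZH} and to the main step of~\cite{HJ}.

\begin{lemma}\label{restore}
Let $H'$ arise from a $k$-connected graph $H$ by adding a vertex $w$ with at least $k$ neighbors. Then $H'$ is $k$-connected, and every end $F$ of $H$ that contains no neighbor of $w$ is an end of $H'$.
\end{lemma}

\begin{proof}
If fewer than $k$ vertices are deleted from $H'$, then what remains of $H$ is connected and contains a neighbor of $w$. So $H'$ is $k$-connected. As $F$ contains no neighbor of $w$, we have $F\ne V(H)$, so $F$ is a fragment of $H$. Every subset of $F$ has the same neighborhood in $H$ as in $H'$, and this neighborhood misses $\bar F$. Thus the two graphs have the same fragments inside $F$.
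\end{proof}

\begin{lemma}\label{delete}
Let $H$ be a $k$-connected graph such that $\delta(H)\ge\fl{\frac{3k}{2}}$, or such that $H$ is triangle-free and $\delta(H)\ge k+1$. Let $v$ be a vertex of an end $F$ of $H$. Then $H-v$ is $k$-connected. If $d_H(v)>k$, then $H-v$ has an end $F'\subseteq F\setminus\{v\}$ that contains a neighbor of $v$.
\end{lemma}

\begin{proof}
Every fragment $D$ of $H$ has more than $\frac k2$ vertices. In the first case this is (F1). In the triangle-free case $D$ contains two adjacent vertices, and their neighborhoods are disjoint, so $|D|+k\ge2(k+1)$. By Lemma~\ref{cross}, $v$ therefore lies in no separating set of size $k$. Also $H-v$ has at least $\delta(H)$ vertices, which is more than $k$ if $k\ge2$. So $H-v$ is $k$-connected.

If $d_H(v)>k$, then $F\ne\{v\}$, and (F2) gives an end $F'\subseteq F\setminus\{v\}$ of $H-v$. If $F'$ contained no neighbor of $v$, then by Lemma~\ref{restore} it would be an end of $H$ properly contained in $F$, which is impossible.
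\end{proof}

From now on, $G$ is a $k$-connected graph and $U$ is an arbitrary end of $G$. Thus $U=V(G)$ if $\kappa(G)>k$. To prove either theorem, it suffices to find a copy $T$ of $P_m^+(i)$ in $G[U]$ such that $G-V(T)$ is $k$-connected.

\begin{definition}
A \emph{state} is a pair $(W,F)$ of subsets of $U$ such that $G-W$ is $k$-connected and $F$ is an end of $G-W$. Let $Z\subseteq U$ with $|Z|\le1$, and let $P=x_1\cdots x_s$ be a path in $G[U]$. The pair $(P,F)$ is \emph{$Z$-admissible} if
\begin{itemize}
\item[(i)] $(Z\cup V(P),F)$ is a state and $x_s$ has a neighbor in $F$;
\item[(ii)] either $Z=\{x_1\}$, or $Z\cap V(P)=\emptyset$ and $x_1$ has no neighbor in $F$.
\end{itemize}
\end{definition}

\begin{lemma}\label{slide}
Let $r\ge2$. Suppose that $\delta(G)\ge\fl{\frac{3k}{2}}+r$, or that $G$ is triangle-free and $\delta(G)\ge k+\ce{\frac r2}+2$. If some $Z$-admissible pair has a path of order at most $r$, then there is a $Z$-admissible pair $(x_1\cdots x_r,F)$ such that $x_2$ has a neighbor in $F$.
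\end{lemma}

\begin{proof}
Take a $Z$-admissible pair $(P,F)$ with $P=x_1\cdots x_s$ and $s\le r$, minimizing first $|F|$ and then $s$. Put $W=Z\cup V(P)$. Under the first hypothesis we use that $|W|\le s+1$ and that, by (ii), at most $s$ vertices of $W$ have a neighbor in $F$. Under the second we use that every vertex of $G$ has at most $\ce{\frac r2}+1$ neighbors in $W$, and so at least $k+1$ outside $W$.

Suppose that $s<r$, and let $v\in F$ be a neighbor of $x_s$. By these bounds, $G-W$ satisfies the hypothesis of Lemma~\ref{delete} and $d_{G-W}(v)>k$. That lemma gives a $Z$-admissible pair $(x_1\cdots x_sv,F')$ with $F'\subsetneq F$, a contradiction. Hence $s=r$.

Suppose that $x_2$ has no neighbor in $F$. Then $(x_2\cdots x_r,F)$ is $Z$-admissible. Indeed, if $Z=\{x_1\}$, the deleted set is unchanged. Otherwise $x_1$ has no neighbor in $F$ and at least $k$ neighbors in $G-W$, so Lemma~\ref{restore} restores it. This contradicts the choice of $s$.
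\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

The tree $P_m^+(i)$ consists of the center $v_i$ and three legs of orders $1$, $a$ and $b$, where $\{a,b\}=\{i-1,m-1-i\}$ and $a\ge b\ge0$. Note that $m=a+b+2$.

\subsection{Construction of the tree}

Pick any $z\in U$. By Lemma~\ref{delete}, there is a state $(\{z\},F)$ in which $z$ has a neighbor in $F$. If $m=2$, the same lemma lets us delete that neighbor, and we are done. So let $a\ge1$. The one-vertex path $z$ forms a $\{z\}$-admissible pair with $F$, and $\delta(G)\ge\fl{\frac{3k}{2}}+b+2$. Hence Lemma~\ref{slide} gives a $\{z\}$-admissible pair $(P,F_0)$, with $P=x_1\cdots x_{b+2}$, such that $x_2$ has a neighbor $y_1\in F_0$. Put $W_0=\{z\}\cup V(P)$.

We now grow a leg from $x_2$. Suppose that $0\le j\le a-2$ and that we have a state $(W_j,F_j)$ with $W_j=W_0\cup\{y_1,\dots,y_j\}$ and $y_{j+1}\in F_j\subseteq F_0$. Then $|W_j|\le b+3+j\le m-1$. By (ii), at most $b+2+j\le m-2$ vertices of $W_j$ have a neighbor in $F_j$, so $y_{j+1}$ has degree greater than $k$ in $G-W_j$. Thus Lemma~\ref{delete} gives a state $(W_{j+1},F_{j+1})$ with $F_{j+1}\subseteq F_j$ in which $y_{j+1}$ has a neighbor $y_{j+2}\in F_{j+1}$.

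The paths $P$ and $x_2y_1\cdots y_a$ together form a copy $T$ of $P_m^+(i)$ in $G[U]$. Write
\[
W=W_{a-1}=\{z\}\cup V(T-y_a),\qquad F=F_{a-1},\qquad H=G-W.
\]
Then $H$ is $k$-connected, $F$ is an end of $H$, and $y_a\in F$. If $z=x_1$, then $|W|=m-1$, and $G-V(T)=H-y_a$ is $k$-connected by Lemma~\ref{delete}.

\subsection{Completion of the proof}

By (ii), we are left with the case in which $z\notin V(T)$ and $x_1$ has no neighbor in $F$. Here $|W|=m$.

The set $W\setminus\{z,x_1\}$ is spanned by the path $y_{a-1}\cdots y_1x_2\cdots x_{b+2}$, which splits into two paths of orders $a$ and $b$. So if $z$ or $x_1$ is adjacent to all other vertices of $W$, then it is the center of a copy of $P_m^+(i)$ with vertex set $W$, and this copy proves the theorem. We may therefore assume that each of $z$ and $x_1$ has at most $m-2$ neighbors in $W$. Consequently,
\begin{equation}\label{many}
\text{each of $z$ and $x_1$ has at least $\fl{\tfrac{3k}{2}}+1$ neighbors in $H$.}
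\end{equation}

\begin{claim}\label{large}
If $w\in\{z,x_1\}$ has no neighbor in a fragment $D$ of $H$, then $|D|>\frac k2$ and $|\bar D|>\frac k2$.
\end{claim}

\begin{proof}
A vertex of $D$ has at most $m-1$ neighbors in $W$, so its degree in $H$ is at least $\fl{\frac{3k}{2}}$. Hence $|D|>\frac k2$ by (F1). All neighbors of $w$ in $H$ lie in $\bar D\cup N_H(D)$, so $|\bar D|\ge\fl{\frac k2}+1$ by \eqref{many}.
\end{proof}

Suppose that $G-V(T)$ is not $k$-connected. It has the same order as $H$, so it is separated by a set $S$ with $|S|<k$. Let $A$ be the vertex set of a component of $G-V(T)-S$ that does not contain $z$, and put $S'=(S\setminus\{z\})\cup\{y_a\}$. Then $N_H(A)\subseteq S'$ and $|S'|\le k$.

The graph $H-S'$ has a vertex outside $A$. If $z\in S$, any vertex of another component will do. If $z\notin S$, take a neighbor of $z$ in $H-S'$, which exists by \eqref{many}. Since $H$ is $k$-connected, it follows that $N_H(A)=S'$ and $|S'|=k$. In particular $z\notin S$, so $z$ has no neighbor in $A$.

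Thus $A$ is a fragment of $H$ with $y_a\in F\cap N_H(A)$. By Lemma~\ref{cross}, one of the fragments $F,\bar F,A,\bar A$ has at most $\frac k2$ vertices. But Claim~\ref{large} excludes the first two with $w=x_1$, and the last two with $w=z$. This contradiction proves Theorem~\ref{main}.\qed

\section{Proof of Theorem \ref{tri}}\label{sectri}

Again let the legs have orders $1$, $a$ and $b$. This time we name them so that $a\ge1$, and so that $a$ is odd and at least $3$ if the tree is good. Since $\max\{|X|,|Y|\}=1+\ce{\frac a2}+\ce{\frac b2}$, in both the good and the bad case we have
\begin{equation}\label{deg}
\delta(G)\ge k+\fl{\tfrac a2}+\ce{\tfrac b2}+2
\qquad\text{and}\qquad
\delta(G)\ge k+\ce{\tfrac b2}+3.
\end{equation}
The second inequality makes Lemma~\ref{slide} available with $r=b+2$.

Let $T_j$ be the tree with legs of orders $1$, $b$ and $j$. Its \emph{tip} is the last vertex of the third leg, or the center if $j=0$. The vertices of $T_j$ can be covered by three paths of orders $2$, $b$ and $j$, and $G$ is triangle-free. So a vertex of $G$ has at most $1+\ce{\frac b2}+\ce{\frac j2}$ neighbors in a copy of $T_j$. By \eqref{deg},
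\begin{equation}\label{light}
\text{for $j<a$, each vertex of $G$ has at least $k+1$ neighbors outside any copy of $T_j$.}
\end{equation}
It therefore suffices to find a state $(W,F)$ in which $W$ is the vertex set of a copy of $T_j$, for some $j<a$, whose tip has a neighbor in $F$. Then $a-j$ applications of Lemma~\ref{delete} extend this copy to the required copy of $T_a\cong P_m^+(i)$.

As in Section~\ref{secmain}, pick $z\in U$ and use Lemmas~\ref{delete} and~\ref{slide} to obtain a $\{z\}$-admissible pair $(P,F_0)$, with $P=x_1\cdots x_{b+2}$, such that $x_2$ has a neighbor $y\in F_0$. Every vertex of $G$ has at most $\ce{\frac b2}+2$ neighbors in $\{z\}\cup V(P)$, and hence at least $k+1$ outside this set. So we may delete $y$ by Lemma~\ref{delete}, which also shows that $F_0\ne\{y\}$. If $z\notin V(P)$, we then restore $z$ by Lemma~\ref{restore}. Now $W=V(P)\cup\{y\}$ is the vertex set of a copy of $T_1$, the graph $G-W$ is $k$-connected, and $W\subsetneq U$. If $a=1$, we are done. Otherwise (F2) gives a state $(W,F)$.

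As in~\cite{MLZH}, we use the symmetry between the two leaves $x_1$ and $y$. Either can serve as the tip, so we may assume that neither has a neighbor in $F$. Using \eqref{light} and Lemma~\ref{restore}, restore $y,x_{b+2},x_{b+1},\dots$ in this order, and stop on reaching a vertex $x_s$ that has a neighbor in $F$. Such a vertex exists, since otherwise $F$ would be an end of $G$ properly contained in $U$. The pair $(x_1\cdots x_s,F)$ is $\emptyset$-admissible. Lemma~\ref{slide} now gives a state $(V(P'),F')$, where $P'$ is a path of order $b+2$ whose second vertex has a neighbor in $F'$. This path is a copy of $T_0$ with that vertex as its tip, which proves Theorem~\ref{tri}.\qed

\end{document}
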